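# Small Seshadri constants of integral cycle classes on a fixed manifold

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

This note asks whether the Ein–Küchle–Lazarsfeld lower bound for Seshadri constants extends from divisors to cycles of higher codimension.

Let $M$ be a smooth complex projective variety of dimension $n$. Let $N^k(M)$ be the real vector space of cycles of codimension $k$ modulo numerical equivalence. A class $\alpha\in N^k(M)$ is *nef* if $\alpha V\ge0$ for every subvariety $V$ of dimension $k$. We call it *strongly nef* if it lies in the interior of the cone of nef classes, and *integral* if it is the class of a cycle with integer coefficients. Following Fulger [Fu], for $\alpha$ nef and $x\in M$ we set
$$\varepsilon(\alpha;x)=\inf_V\frac{\alpha V}{\operatorname{mult}_xV},$$
where $V$ runs over the $k$-dimensional subvarieties through $x$.

For $k=1$, strongly nef means ample, and $\varepsilon$ is the usual Seshadri constant. For $k=n-1$, the strongly nef classes form the interior of the movable cone of curves [BDPP]. In this case $\varepsilon$ was introduced independently by McCleerey–Xiao [MX].

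(0.1) **Problem A.** *Given $M$ and $k$, is there $c>0$ such that $\varepsilon(\alpha;x)\ge c$ for every integral strongly nef $\alpha\in N^k(M)$ and very general $x$?*

(0.2) **Problem B.** *For $k=n-1$, is there such a bound at least when $\alpha$ is the class of an effective $1$-cycle, or of a smooth irreducible curve?*

(0.3) These problems arise from the discussion of lower bounds in [Fu], and I know of no earlier answer. What was known is as follows.

(0.4) *Fact. Problem A has a positive answer for $k=1$ and for $k=n$.*

For $k=1$ one can take $c=1/n$ by [EKL], and $c=1$ on surfaces by [EL]. The case $k=n$ is trivial.

(0.5) *Fact. If $L$ is an ample line bundle with $L^n\ge n^{n-2}$, then $\varepsilon(L^{n-1};x)\ge1$ for very general $x$.* See [Fu].

(0.6) *Fact. Problem A has a positive answer if the nef cone in $N^k(M)$ is rational polyhedral.*

*Outline of proof.* Take a very ample $H$. The facets of the cone are defined by integral linear forms. Hence there is $\delta>0$ such that $\alpha-\delta H^k$ is nef for every integral strongly nef $\alpha$. This gives $\varepsilon(\alpha;x)\ge\delta$.

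(0.7) *Example.* A line in the Grassmannian of $a$-planes in $\mathbb C^{a+b}$ has Seshadri constant $1/\min(a,b)$ [Fu]. A line on a smooth hypersurface of degree $d$ in $\mathbb P^4$ has Seshadri constant at most $d^{-1/3}$, by (1.3) below. So $c$ must be allowed to depend on $M$.

(0.8) We show that both problems have negative answers, and that (0.4) lists all the codimensions in which a bound always exists. Call a sequence $\{\alpha_j\}$ of integral strongly nef classes on $M$ a *vanishing sequence* if $\sup_{x\in M}\varepsilon(\alpha_j;x)\to0$.

(0.9) **Theorem.**

1) *Every smooth projective variety of dimension $n\ge3$ has a blow-up at finitely many points which carries a vanishing sequence in each codimension $k$ with $n/2<k<n$.*

2) *Whenever $2\le k<n$, some smooth rational $n$-fold carries a vanishing sequence in codimension $k$.*

3) *For every $n\ge3$, some smooth rational $n$-fold carries a vanishing sequence of effective $1$-cycles.*

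4) *Some smooth projective variety carries a vanishing sequence of smooth irreducible curves.*

The deep input is the recent theorem of OpenAI on multipoint Seshadri constants, recalled in (1.5). It provides irrational nef divisors of volume zero, and we approximate their $k$-th powers by integral classes. Laface and Ugaglia used the same theorem to obtain non-polyhedral nef cones (see [I; §1]). The use of lattice points near an irrational boundary ray to defeat a uniform bound appears already in Kollár's example on the square of an elliptic curve (see [L; §1.5]).

The variety in 4) has large dimension, and I do not know an irreducible example on a threefold. The theorem does not decide whether $c=1$ works for ample divisors.

## §1. Preliminaries

(1.1) **Lemma.** *Let $A$ be an ample $\mathbb R$-divisor and let $\alpha\in N^k(M)$. Suppose that, for some $\delta>0$, we have $\alpha V\ge\delta A^kV$ for all subvarieties $V$ of dimension $k$. Then $\alpha$ is strongly nef.*

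*Proof.* Represent $A$ by a Kähler form, and a basis $\gamma_1,\dots,\gamma_m$ of $N^k(M)$ by smooth forms. Since $M$ is compact and $A^kV/k!$ is the volume of $V$, there is $C$ such that $|\gamma_iV|\le CA^kV$ for all $i$ and $V$. So $\alpha+\sum t_i\gamma_i$ is nef whenever $C\sum|t_i|\le\delta$. ∎

By duality of cones, a curve class is strongly nef if and only if it is positive on every nonzero pseudo-effective divisor class. Note also that $\alpha Z\ge\varepsilon(\alpha;x)\operatorname{mult}_xZ$ for every nef $\alpha\in N^k(M)$ and every effective $k$-cycle $Z$.

(1.2) **Lemma.** *If $A$ is an ample $\mathbb R$-divisor, then $\varepsilon(A^k;x)\le(A^n)^{k/n}$ for $1\le k\le n$ and every $x\in M$.*

*Proof.* The argument is a standard count of sections. If $A'-A$ is ample, then $A^kV\le A'^kV$ for all $V$. So by approximation we may assume that $A$ is a $\mathbb Q$-divisor. Since $\varepsilon(A^n;x)=A^n$, it suffices to prove
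$$\varepsilon(A^{j-1};x)\le\varepsilon(A^j;x)^{(j-1)/j}\qquad(2\le j\le n).$$

Let $V\ni x$ be a subvariety of dimension $j$, with local ring $(\mathcal O,\mathfrak m)$ and multiplicity $\mu$ at $x$. Take a rational $\tau>0$ with $\tau^j\mu<A^jV$. For $t$ large and divisible we have
$$h^0(V,tA)\sim\frac{t^j}{j!}A^jV,\qquad \operatorname{length}(\mathcal O/\mathfrak m^{t\tau})\sim\frac{t^j}{j!}\tau^j\mu.$$
Hence $tA|_V$ has a nonzero section whose germ $f$ lies in $\mathfrak m^{t\tau}$. Its cycle of zeros $Z$ satisfies $A^{j-1}Z=tA^jV$. The exact sequences
$$\mathcal O/\mathfrak m^{s-t\tau}\xrightarrow{\ f\ }\mathcal O/\mathfrak m^s\longrightarrow\mathcal O/(f,\mathfrak m^s)\longrightarrow0$$
for $s\gg0$ give $\operatorname{mult}_xZ\ge t\tau\mu$. Therefore $\varepsilon(A^{j-1};x)\le A^jV/(\tau\mu)$. Let $\tau$ tend to $(A^jV/\mu)^{1/j}$, and then take the infimum over $V$. ∎

(1.3) **Lemma** ([Fu], [MX]). *Let $\alpha$ be a nef curve class and $D$ a big $\mathbb Q$-divisor. Then $\varepsilon(\alpha;x)\le\alpha D/\operatorname{vol}(D)^{1/n}$ for every $x\in M$.*

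*Proof.* Multiplicity at least $s$ at $x$ imposes at most $\binom{s+n-1}{n}$ conditions on sections (cf. [Fj; (1.2)]). So if $0<\tau^n<\operatorname{vol}(D)$, then for $t$ large and divisible some member of $|tD|$ has multiplicity at least $t\tau$ at $x$. This gives $\varepsilon(\alpha;x)\le\alpha D/\tau$. ∎

(1.4) *Remark.* Let $W=\prod W_i$ be a product of smooth projective varieties, all but at most one of which are rational. Then $N^1(W)=\bigoplus N^1(W_i)$. Each component of a pseudo-effective class on $W$ is pseudo-effective. Indeed, an effective divisor restricts to an effective divisor on a general slice $W_i\times\{\text{point}\}$, and we pass to the limit.

(1.5) We shall use the following result.

**Theorem** (OpenAI [O]). *Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\ge3$. There is $r_0$ with the following property. If $r\ge r_0$ and $E_1,\dots,E_r$ are the exceptional divisors of the blow-up of $X$ at $r$ very general points, then*
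$$L-(L^n/r)^{1/n}(E_1+\dots+E_r)$$
*is nef. For $X=\mathbb P^n$ one can take $r_0=3^n$.*

For an exposition of the proof and the explicit value of $r_0$, see Ito [I; Theorem 1.1]. Here and below we often omit the symbols for pull-backs.

## §2. Main Result

(2.1) Let $X$, $L$ and $r\ge r_0$ be as in (1.5). Let $M$ be the blow-up, and set
$$E=\sum E_i,\qquad w=(L^n/r)^{1/n},\qquad P=L-wE.$$
We assume that $w^k$ is irrational for $0<k<n$. This holds, for example, if $r$ is a prime not dividing $L^n$.

For $0<u<w$ put $A_u=L-uE$. This class is ample for small $u$, and $P$ is nef. By convexity, $A_u$ is ample for all $0<u<w$. Since $LE=0$ and $(-E_i)^n=-1$, we have
$$A_u^k=L^k+u^k(-E)^k,\qquad A_u^n=r(w^n-u^n).$$
In particular $A_u^k$ is a rational class as soon as $u^k$ is rational, even if $A_u$ is not.

(2.2) Fix $k$ with $0<k<n$. Every second convergent of the continued fraction of $w^k$ lies below $w^k$. So there are positive integers $p_j,q_j$ with $q_j\to\infty$ and
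$$0<w^k-p_j/q_j<q_j^{-2}.$$
Set $u_j=(p_j/q_j)^{1/k}$ and
$$\alpha_j=q_jA_{u_j}^k=q_jL^k+p_j(-E)^k.$$
This class is integral, and it is strongly nef by (1.1).

The mean value theorem for the function $t^{n/k}$ gives
$$A_{u_j}^n\le c\,q_j^{-2},\qquad\text{where } c=\frac nk\,r\,w^{n-k}.$$
By (1.2), for every $x\in M$,
$$\varepsilon(\alpha_j;x)\le q_j(A_{u_j}^n)^{k/n}\le c^{k/n}q_j^{\,1-2k/n}.$$
Thus $\{\alpha_j\}$ is a vanishing sequence when $k>n/2$. This proves (0.9; 1).

(2.3) Now let $2\le k<n$ be arbitrary. Since $k>(k+1)/2$, we can apply (2.2) to $X=\mathbb P^{k+1}$. We get a rational manifold $M$ and a vanishing sequence $\alpha_j=q_jA_{u_j}^k$ on it. If $n=k+1$ there is nothing more to prove.

Otherwise put $M'=M\times\mathbb P^{n-k-1}$. Let $h$ be the hyperplane class of the second factor, and let $B$ be an ample line bundle on $M$. Consider the integral classes
$$\alpha'_j=\alpha_j+\sum_{i=1}^kB^{k-i}h^i\in N^k(M').$$
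For fixed $j$, the class $B-\eta A_{u_j}$ is ample for small $\eta>0$. Comparing $\alpha'_j$ term by term with the expansion of $(A_{u_j}+h)^k$, we find $\delta>0$ such that $\alpha'_jV\ge\delta(A_{u_j}+h)^kV$ for all $k$-dimensional $V\subset M'$. So $\alpha'_j$ is strongly nef by (1.1).

For $V\subset M$ we have $\alpha'_j(V\times\{y\})=\alpha_jV$. Hence $\varepsilon(\alpha'_j;(x,y))\le\varepsilon(\alpha_j;x)$. This proves (0.9; 2).

(2.4) We turn to Problem B. From now on we take $X=\mathbb P^3$, $L=\mathcal O(1)$, $r=28$ and $k=2$ in (2.1) and (2.2). Then $w=28^{-1/3}<1/2$, and both $w$ and $w^2$ are irrational. The classes $\alpha_j/q_j$ converge to $P^2$.

Since $P^3=0$, this limit lies on the boundary of the cone of curves of $M$, and we have no reason to expect $\alpha_j$ to be effective. We remedy this by a flop.

Let $Y$ be the blow-up of $\mathbb P^3$ at the first two points, and let $\ell\subset Y$ be the proper transform of the line joining them. The systems $|L-E_1|$ and $|L-E_2|$ are free, and $\ell$ is the only curve on which both have degree zero. So $2L-E_1-E_2$ defines a contraction of $\ell$ alone.

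The normal bundle of $\ell$ is $\mathcal O(-1)^{\oplus2}$. Its flop $Y^+$ is a smooth projective threefold (the Atiyah flop; cf. [KM; 6.14, 6.15]). It contains a curve $\ell^+$ such that $Y-\ell\cong Y^+-\ell^+$, and the proper transform $D^+$ of any divisor $D$ satisfies $D^+\ell^+=-D\ell$. Let $M^+$ be the blow-up of $Y^+$ at the remaining 26 points.

The rational threefolds $M$ and $M^+$ are isomorphic in codimension one. We identify $N^1(M^+)$ with $N^1(M)$ by proper transform, and we identify the spaces of curve classes by duality. This preserves sections of line bundles. Hence it preserves volumes, pseudo-effective divisor classes and strongly nef curve classes. Products of divisors will always be computed on $M$.

(2.5) *Claim. The class $P^2$ lies in the interior of the cone of curves of $M^+$.*

*Proof.* By duality, we must show that $NP^2>0$ for every nonzero divisor class $N$ which is nef on $M^+$.

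The transform on $M$ of a very ample system on $M^+$ has no fixed component. So two general members meet in an effective $1$-cycle. Since $P$ and $L$ are nef on $M$, and $N$ is a limit of ample classes on $M^+$, we get
$$N^2P\ge0,\qquad NP^2\ge0,\qquad NL^2\ge0.$$

Suppose that $NP^2=0$. We are then in the equality case of the index inequality, which here can be checked directly. Write $N=aL-\sum b_iE_i$. The equation $NP^2=0$ reads $a=w^2\sum b_i$. Since $rw^3=1$, the Cauchy–Schwarz inequality gives
$$a^2\le rw^4\sum b_i^2=w\sum b_i^2.$$
On the other hand $a^2-w\sum b_i^2=N^2P\ge0$. So equality holds and all the $b_i$ are equal. It follows that $b_i=aw$, that is, $N=aP$.

Moreover $a=NL^2\ge0$, and $a\ne0$ because $N\ne0$. But then $N\ell^+=-a(1-2w)<0$, which contradicts the nefness of $N$ on $M^+$. ∎

(2.6) Let $\Pi$ be the rational plane spanned by $L^2$ and $E^2$. It contains $P^2$ and all the $\alpha_j$. By (2.5), it has a basis of rational classes, interior to the cone of curves of $M^+$, in which $P^2$ has positive coordinates.

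A rational class in the interior of the cone of curves is a nonnegative rational combination of curves. After scaling, we may therefore assume that the basis consists of the classes of two effective $1$-cycles $R_1,R_2$ on $M^+$.

Choose an integer $d>0$ such that $dL^2$ and $dE^2$ lie in $\mathbb Z[R_1]+\mathbb Z[R_2]$. Then every $d\alpha_j$ has integer coordinates in this basis. These coordinates are positive for $j\gg0$, since $\alpha_j/q_j\to P^2$. Discarding finitely many $j$, we see that $d\alpha_j$ is the class of an effective $1$-cycle
$$Z_j=\sum_{i=1}^sa_{ij}C_i$$
on $M^+$, where $C_1,\dots,C_s$ are the components of $R_1+R_2$. This class is strongly nef by (2.4).

For rational $u\in(0,w)$, the divisor $A_u$ has volume $A_u^3$ on $M^+$. Apply (1.3) to it on $M^+$ and let $u\to u_j$. For every $x\in M^+$ we obtain
$$\varepsilon(Z_j;x)\le d\,q_j(A_{u_j}^3)^{2/3}\le d\,c^{2/3}q_j^{-1/3}.$$
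This proves (0.9; 3) for $n=3$.

For $n>3$, consider on $M^+\times\mathbb P^{n-3}$ the effective cycles
$$Z_j\times\{\text{point}\}+\{\text{point}\}\times(\text{line}).$$
They are strongly nef by (1.4). Testing them against the divisors $S\times\mathbb P^{n-3}$, with $S\subset M^+$, gives the same bound for their Seshadri constants. This completes the proof of (0.9; 3).

(2.7) It remains to replace $Z_j$ by an irreducible curve. We place its components in different factors of a product, and pass to a quotient on which these factors are numerically indistinguishable.

(2.7.1) Let $B_0$ be an elliptic curve and set
$$W=(M^+)^s\times B_0\times\mathbb P^3.$$
Let $\mathrm{pr}_1,\dots,\mathrm{pr}_s$ be the projections to $M^+$. Let a generator of $G=\mathbb Z/s$ act by cyclic permutation on $(M^+)^s$, by a translation of order $s$ on $B_0$, and trivially on $\mathbb P^3$. The action is free. So $\widehat M=W/G$ is smooth and projective, and $\pi:W\to\widehat M$ is étale.

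For $1\le i\le s$ let $B_i$ be the normalization of $C_i$. Choose finite morphisms $g_i:B_i\to\mathbb P^1$ for $0\le i\le s$, all of the same degree $e$. This is possible for every large $e$. None of these choices depends on $j$.

(2.7.2) Fix $j$, and put $a_0=1$ and $a_i=a_{ij}$. Pull back the finite flat morphism $\prod g_i$ along
$$\mathbb P^1\longrightarrow(\mathbb P^1)^{s+1},\qquad z\longmapsto(z^{a_0},\dots,z^{a_s}).$$
Let $\Gamma$ be the normalization of an irreducible component of the pull-back. It has some degree $b$ over $\mathbb P^1$, with $1\le b\le e^{s+1}$. The induced morphism $\Gamma\to B_i$ has degree $a_ib/e$.

These morphisms, together with any embedding $\Gamma\subset\mathbb P^3$, define a morphism $f:\Gamma\to W$. For every divisor class $D$ on $M^+$ we have
$$\deg f^*\Big(\sum_{i=1}^s\mathrm{pr}_i^*D\Big)=\frac be\,Z_jD.\tag{$*$}$$
The projection $W\to\mathbb P^3$ factors through $\widehat M$. Hence $\pi\circ f$ is an embedding, and its image $\Gamma_j$ is a smooth irreducible curve.

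(2.7.3) Let $N$ be a nonzero pseudo-effective divisor class on $\widehat M$. By (1.4) and $G$-invariance,
$$\pi^*N=\sum_{i=1}^s\mathrm{pr}_i^*D+\lambda F+\nu h.$$
Here $F$ and $h$ come from a point of $B_0$ and a plane in $\mathbb P^3$ respectively. The class $D$ is pseudo-effective, $\lambda,\nu\ge0$, and $D,\lambda,\nu$ are not all zero.

The curve $\Gamma$ has positive degree on $F$ and on $h$, and $Z_j$ is strongly nef. So $(*)$ gives $\Gamma_jN>0$. Thus $\Gamma_j$ is strongly nef.

(2.7.4) Let $x\in\widehat M$, choose $y\in W$ over $x$, and put $y_1=\mathrm{pr}_1(y)$. Let $S\subset M^+$ be a prime divisor through $y_1$. The invariant divisor $\sum\mathrm{pr}_i^*S$ descends to an effective divisor $\widehat S$ on $\widehat M$.

Since $\pi$ is étale, $\operatorname{mult}_x\widehat S\ge\operatorname{mult}_{y_1}S$. By $(*)$ we have $\Gamma_j\widehat S=(b/e)Z_jS$. Taking the infimum over $S$ and using (2.6), we get
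$$\varepsilon(\Gamma_j;x)\le e^s\,\varepsilon(Z_j;y_1)\le e^sd\,c^{2/3}q_j^{-1/3}.$$
This proves (0.9; 4), and the proof of Theorem (0.9) is complete.

(2.8) *Remark.* Xiao's volume of a movable curve class (see [LX]) is
$$\mathfrak M(\alpha)=\inf_{D\text{ big}}\left(\frac{\alpha D}{\operatorname{vol}(D)^{1/n}}\right)^{n/(n-1)}.$$
On a surface it equals $\alpha^2$, so it is at least $1$ on integral strongly nef classes. The computation in (2.6) gives $\mathfrak M(Z_j)\le d^{3/2}c/q_j$. So on the threefold $M^+$ this volume has no positive lower bound on such classes, even on the effective ones.

(2.9) Combining (0.4) with (0.9; 2), we obtain the following answer to Problem A.

**Corollary.** *Let $1\le k\le n$. Problem A has a positive answer for every smooth complex projective $n$-fold if and only if $k=1$ or $k=n$.*
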